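\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\ov}{\overline}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large Exact Tail Asymptotics for the Supremum of a Random Walk
with Infinite Mean: Necessary and Sufficient Conditions}

{\small {\bf Abstract.}
Let $M$ be the supremum of a random walk which drifts to $-\infty$ and whose
negative jumps have infinite mean. We show that $\P\{M>x\}$ is asymptotically
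equivalent to $\int\ov F(x+t)\,U(dt)$ if and only if the integrated weighted
tail distribution of Denisov, Foss and Korshunov is subexponential. Here
$\ov F$ is the right tail of a jump and $U$ is the renewal measure of its
negative part. The left tail need not be regularly varying, and the right tail
need not be long-tailed. For every heavy-tailed jump distribution, the lower
limit of the ratio of these two functions equals $1$.

For right tails that are regularly varying or of Gumbel type, the answer is
given in closed form. We prove that the constants $1$ and $2$ in the
previously known bounds are best possible, and that $4/\pi$ replaces $2$ for
these two types of right tail. We also show that regular variation of the
truncated mean is necessary for one of the previously known asymptotic
formulas.

\medskip
\noindent{\bf Keywords}: supremum of a random walk, infinite mean,
subexponential distribution, renewal measure, integrated weighted tail
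distribution}

\section{Introduction}

Consider a random walk $S_0=0$, $S_n=\xi_1+\cdots+\xi_n$, where
$\xi,\xi_1,\xi_2,\ldots$ are independent and have distribution $F$ on $\R$.
Its supremum is
$$
M=\sup\{S_n,\ n\ge0\}.
$$
We write $\ov G$ for the tail of a distribution $G$, and we put
$\xi^\pm=\max\{\pm\xi,0\}$ and
$$
m(t)=\E\min\{\xi^-,t\}=\int_0^t\P\{\xi^->y\}\,dy,\qquad t\ge0.
$$
The function $m$ is concave and $m(t)=o(t)$. We work under the conditions
\begin{equation}\label{main}
\E\xi^-=\infty,\qquad \ov F(x)>0\ \mbox{ for all }x,\qquad
\int_0^\infty\frac{x}{m(x)}\,F(dx)<\infty .
\end{equation}
Given the first of them, the third is equivalent to $M<\infty$ a.s.\
\cite[Corollary 1]{E73}. The second only excludes jumps bounded from above.

Our aim is to express the asymptotics of $\P\{M>x\}$ as $x\to\infty$ through
$F$, and to determine exactly when this expression is valid. The following
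notions will be needed.

\begin{Definition}
A distribution $G$ with $\ov G(x)>0$ for all $x$ is {\em heavy-tailed} if
$\int e^{\lambda x}G(dx)=\infty$ for every $\lambda>0$. It is
{\em long-tailed} ($G\in\sL$) if $\ov G(x+1)\sim\ov G(x)$, and
{\em dominated varying} ($G\in\sD$) if $\inf_{x\ge0}\ov G(2x)/\ov G(x)>0$.
A distribution on $\R^+=[0,\infty)$ is {\em subexponential} ($G\in\sS$) if
$\ov{G*G}(x)\sim2\ov G(x)$.
\end{Definition}

For distributions on $\R^+$ we have $\sL\cap\sD\subset\sS\subset\sL$, and all
long-tailed distributions are heavy-tailed; see \cite{FKZ}.

\begin{Definition}
Let $\sH$ be the class of measures $H$ on $\R^+$ with infinite total mass and
$\sup_tH([t,t+1))<\infty$. We identify $H$ with the function $H(t)=H([0,t))$,
which vanishes for $t\le0$, and put
$$
I_H(x)=\int_{[0,\infty)}\ov F(x+t)\,H(dt)=\E H(\xi-x),\qquad x\ge0.
$$
If $I_H(0)<\infty$, the {\em integrated weighted tail distribution} $G_H$ is
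the distribution on $\R^+$ with tail $\min\{1,I_H(x)\}$.
\end{Definition}

Suppose for a moment that the mean is finite and negative. Then
$\P\{M>x\}\sim|\E\xi|^{-1}\int_x^\infty\ov F(t)\,dt$ if and only if the
integrated tail distribution is subexponential. Sufficiency can be found in
\cite{V,EV}, and necessity is due to Korshunov \cite{K}. By
\cite[Theorem 5]{DFK08}, no other constant can occur in this relation when the
integrated tail is long-tailed.

The case (\ref{main}) was studied by Denisov, Foss and Korshunov \cite{DFK}.
They used the weights
$$
V_1(t)=\frac t{m(t)}\quad(t>0),\qquad
V_2(t)=\int_1^{\max\{t,1\}}\frac{du}{m(u)},
$$
and the distributions $G_1=G_{V_1}$ and $G_2=G_{V_2}$. Assuming that $F\in\sL$
and $G_1\in\sS$, they proved the bounds
\begin{equation}\label{old.bounds}
1\le\liminf_{x\to\infty}\frac{\P\{M>x\}}{\ov G_1(x)}
\le\limsup_{x\to\infty}\frac{\P\{M>x\}}{\ov G_1(x)}\le2 .
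\end{equation}
Assuming in addition that $m$ is regularly varying with index
$1-\alpha\in[0,1]$, they obtained
\begin{equation}\label{old.1}
\P\{M>x\}\sim\frac{\ov G_1(x)}{\Gamma(1+\alpha)\Gamma(2-\alpha)}
\end{equation}
and, for $\alpha>0$,
\begin{equation}\label{old.2}
\P\{M>x\}\sim\frac{\ov G_2(x)}{\Gamma(\alpha)\Gamma(2-\alpha)} .
\end{equation}
For general $m$, Theorem 3 of \cite{DFK} gives the asymptotics in terms of
$\P\{M=0\}$ and the renewal measure of the descending ladder heights. The
problem of writing it in terms of $F$ was left open there.

Regularly varying jumps are also treated in \cite{Bor}. For L\'evy processes,
the tail of the supremum is related to the ascending ladder heights in
\cite{KKM}. The passage time results of \cite{DKM} assume regular variation of
the descending ladder renewal function. The maximum over the first excursion
is studied in \cite{D}. We know of no earlier formula for the exact
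asymptotics in terms of $F$ that dispenses with regular variation of $m$.

Put $T_0=0$ and $T_n=\xi_1^-+\cdots+\xi_n^-$, and let
$$
U(B)=\sum_{n=0}^\infty\P\{T_n\in B\}
$$
be the renewal measure of the negative parts of the jumps. It does not involve
the right tail, and its Laplace transform is $1/\psi(s)$, where
$$
\psi(s)=1-\E e^{-s\xi^-},\qquad s>0.
$$
Our main result is the following.

\begin{Theorem}\label{th.main}
Under the conditions (\ref{main}), the following assertions are equivalent:

(i) $G_1$ is subexponential;

(ii) $G_U$ is subexponential;

(iii) the distribution of $M$ is subexponential;

(iv) as $x\to\infty$,
\begin{equation}\label{asy}
\P\{M>x\}\sim I_U(x)=\int_{[0,\infty)}\ov F(x+t)\,U(dt);
\end{equation}

(v) $F$ is heavy-tailed and $\P\{M>x\}/I_U(x)$ has a limit, finite or
infinite.
\end{Theorem}

The lower bound in (\ref{asy}) needs no subexponentiality.

\begin{Theorem}\label{th.lower}
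Under the conditions (\ref{main}), $\P\{M>x\}\ge I_U(x)/(1+I_U(x))$ for every
$x\ge0$. If $F$ is heavy-tailed, then
$$
\liminf_{x\to\infty}\frac{\P\{M>x\}}{I_U(x)}=1 .
$$
\end{Theorem}

Theorems 1 and 2 of \cite{DFK} now follow, and their assumption $F\in\sL$
turns out to be superfluous.

\begin{Corollary}\label{cor.old}
Let (\ref{main}) hold. If $G_1\in\sS$, then (\ref{old.bounds}) holds. If in
addition $m$ is regularly varying with index $1-\alpha\in[0,1]$, then
(\ref{old.1}) holds. If $m$ is so with $\alpha>0$, then $G_1\in\sS$ is
equivalent to $G_2\in\sS$, and either condition implies (\ref{old.2}).
\end{Corollary}

For the usual right tails, (\ref{asy}) can be put in closed form, whatever the
left tail is.

\begin{Theorem}\label{th.explicit}
Let (\ref{main}) hold.

(a) If $\ov F$ is regularly varying with index $-\beta\le0$, then
$$
\P\{M>x\}\sim\frac1{\Gamma(1+\beta)}\,
\E\Bigl\{\frac{e^{-x/\xi}}{\psi(1/\xi)};\ \xi>0\Bigr\}.
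$$

(b) Let $a(x)=\E\{\xi-x\mid\xi>x\}$ be finite, and let
$\ov F(x+ta(x))/\ov F(x)\to e^{-t}$ for every $t\ge0$ (the Gumbel domain of
attraction). If $G_1\in\sS$, then
$$
\P\{M>x\}\sim\frac{\ov F(x)}{\psi(1/a(x))} .
$$

(c) In both cases, (\ref{old.bounds}) holds with $4/\pi$ in place of $2$.
\end{Theorem}

Part (b) covers lognormal and heavy-tailed Weibull right tails, for which
$G_1\in\sS$ by \cite[Lemma 9]{DFK}. The constant in (c) is sharp, as
(\ref{old.1}) with $\alpha=1/2$ shows.

Finally, we ask whether $U$ can be replaced by a simpler weight. Fix a
distribution of $\xi^-$ with $\E\xi^-=\infty$ and $\P\{\xi^-=0\}>0$. Call $F$
{\em admissible} if it has this negative part, satisfies (\ref{main}), and
meets the assumptions $F\in\sL$ and $G_1\in\sS$ of \cite{DFK}.

\begin{Theorem}\label{th.necessity}
Fix the distribution of $\xi^-$ and a number $c\in(0,\infty)$.

(a) Let $H\in\sH$. The relation $\P\{M>x\}\sim cI_H(x)$ holds for all
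admissible $F$ if and only if $U(t)\sim cH(t)$ as $t\to\infty$.

(b) The relation $\P\{M>x\}\sim cI_{V_2}(x)$ holds for all admissible $F$ if
and only if $m$ is regularly varying with index $1-\alpha$ for some
$\alpha\in(0,1]$, and $c=1/(\Gamma(\alpha)\Gamma(2-\alpha))$.
\end{Theorem}

\begin{Theorem}\label{th.sharp}
There is a distribution of $\xi^-$ such that, for every $c\in[1,2]$, some
admissible $F$ satisfies $\P\{M>x\}\sim c\,\ov G_1(x)$.
\end{Theorem}

Thus $U$ is, up to asymptotic equivalence, the only weight in $\sH$ that
serves all right tails. Regular variation is necessary for a formula of the
type (\ref{old.2}), and neither constant in (\ref{old.bounds}) can be
improved. The proof of Theorem \ref{th.necessity}(b) rests on Kevei's recent
solution \cite{Kev} of the Dynkin--Lamperti problem, which is used nowhere
else.

\begin{Remark}
By Theorem \ref{th.necessity}(a), a formula of the type (\ref{old.1}) holds
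for all admissible $F$ exactly when $U(t)m(t)/t$ converges. By Lemma
\ref{l.laplace} below, the limit must then lie in $[1,4/\pi]$. We have not
been able to decide whether this convergence forces $m$ to be regularly
varying.
\end{Remark}

Section \ref{s.weights} compares various integrated weighted tails. In Section
\ref{s.identity} we derive an exact identity for $\P\{M>x\}$ and deduce
Theorem \ref{th.lower}. Theorem \ref{th.main} and Corollary \ref{cor.old} are
proved in Section \ref{s.main}, and Theorem \ref{th.explicit} in Section
\ref{s.explicit}. Section \ref{s.examples} contains the examples and the
proofs of Theorems \ref{th.necessity} and \ref{th.sharp}.

\section{Integrated weighted tails and renewal measures}\label{s.weights}

We use the weak equivalence property of subexponential distributions
\cite[Theorem 2.1]{Kl}: if $G\in\sS$, $G'\in\sL$, and $\ov{G'}/\ov G$ is
bounded away from $0$ and $\infty$, then $G'\in\sS$.

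\begin{Lemma}\label{l.compare}
Let $\ov F(x)>0$ for all $x$, let $H,H'\in\sH$, and let $I_H(0)<\infty$.

(a) $G_H\in\sL$ if and only if $\ov F(x)=o(I_H(x))$.

(b) Suppose that the lower and upper limits $c_1$ and $c_2$ of $H(t)/H'(t)$ as
$t\to\infty$ are positive and finite. Then $G_H\in\sS$ if and only if
$G_{H'}\in\sS$, and in this case
$$
c_1\le\liminf_{x\to\infty}\frac{I_H(x)}{I_{H'}(x)}
\le\limsup_{x\to\infty}\frac{I_H(x)}{I_{H'}(x)}\le c_2 .
$$
\end{Lemma}

\begin{proof}
With $b=\sup_tH([t,t+1))$, we have
$$
0\le I_H(x)-I_H(x+1)=\E\{H(\xi-x)-H(\xi-x-1)\}\le b\ov F(x).
$$
So $\ov F=o(I_H)$ implies $G_H\in\sL$. Conversely,
$I_H(x-A)\ge H(A)\ov F(x)$ for $x\ge A$. If $G_H\in\sL$, this gives
$\limsup\ov F/I_H\le1/H(A)$, and we let $A\to\infty$. This proves (a).

Let $\varepsilon\in(0,c_1)$. There is a constant $C$ such that
$$
(c_1-\varepsilon)H'(t)-C\le H(t)\le(c_2+\varepsilon)H'(t)+C
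\quad\mbox{for all }t>0 .
$$
Hence $I_{H'}(0)<\infty$ and
$$
(c_1-\varepsilon)I_{H'}(x)-C\ov F(x)\le I_H(x)
\le(c_2+\varepsilon)I_{H'}(x)+C\ov F(x).
$$
If one of $G_H$, $G_{H'}$ is long-tailed, then by (a) the function $\ov F$ is
negligible with respect to both $I_H$ and $I_{H'}$. Both distributions are
then long-tailed, and the stated bounds hold. The weak equivalence property
completes the proof.
\end{proof}

The function $V_1$ is non-decreasing and unbounded. Since $m$ is
non-decreasing,
\begin{equation}\label{subadd.V}
V_1(t+v)-V_1(t)\le v/m(t+v)\le V_1(v),\qquad t\ge0,\ v>0 .
\end{equation}
So $V_1\in\sH$. Clearly $V_2\in\sH$ as well. The measure $V_1$ has an atom at
the origin. By Lemma \ref{l.compare}, removing this atom would affect neither
the condition $G_1\in\sS$ nor the asymptotics of $\ov G_1$ under that
condition.

The renewal measure $H$ of any non-negative random variable that is not a.s.\
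zero satisfies, by the strong Markov property,
\begin{equation}\label{subadd.U}
H([z,z+v))\le H(v)<\infty,\qquad z\ge0,\ v>0 .
\end{equation}
In particular, $H\in\sH$.

Let $\eta_*=\min\{n\ge1:S_n\le0\}$, let $\chi_*=-S_{\eta_*}$, and let $H_*$ be
the renewal measure of $\chi_*$. Under (\ref{main}) we have
$p\equiv\P\{M=0\}\in(0,1)$ and $\E\eta_*=1/p$ \cite[Chapter XII]{F}. The first
pair of inequalities in the next lemma is due to Erickson
\cite[Lemma 1]{E73}. The second is a variant of \cite[Corollary 2]{DFK}.

\begin{Lemma}\label{l.renewal}
Under the conditions (\ref{main}), for all $t>0$,
$$
V_1(t)\le U(t)\le2V_1(t)\qquad\mbox{and}\qquad pU(t)\le H_*(t)\le U(t).
$$
\end{Lemma}

\begin{proof}
The stopping time $N=\min\{n:T_n\ge t\}$ has mean $U(t)$, and
$t\le\sum_{k\le N}\min\{\xi_k^-,t\}\le2t$. Wald's identity gives
$t\le U(t)m(t)\le2t$.

Since $\chi_*\ge\xi_1^-$, we have $H_*(t)\le U(t)$. Now let $\sigma$ be the
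first weak descending ladder epoch at which $-S_\sigma\ge t$. The number of
ladder steps up to time $\sigma$ has mean $H_*(t)$, so
$\E\sigma=H_*(t)/p$ by Wald's identity. Since $T_\sigma\ge-S_\sigma\ge t$, we
have $N\le\sigma$. Therefore $U(t)\le H_*(t)/p$.
\end{proof}

The first pair of inequalities does not involve the right tail. It shows that
the last condition in (\ref{main}) is equivalent to $I_U(0)<\infty$.

From now on, $\zeta$ is a standard exponential random variable independent of
$\xi$. For a measure $H$ on $\R^+$, put
$$
\widehat H(s)=\int_{[0,\infty)}e^{-st}H(dt)=\E H(\zeta/s),\qquad s>0 .
$$
Integration by parts gives $\psi(s)=s\widehat m(s)$, so that
\begin{equation}\label{duality}
\widehat U(s)=\frac1{\psi(s)}=\frac1{s\widehat m(s)} .
\end{equation}

\begin{Lemma}\label{l.laplace}
For all $s>0$, we have
$\widehat V_1(s)\le\widehat U(s)\le\frac4\pi\widehat V_1(s)$.
\end{Lemma}

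\begin{proof}
The first inequality follows from $V_1\le U$. By (\ref{duality}) and the
Cauchy--Schwarz inequality,
$$
\frac{\widehat V_1(s)}{\widehat U(s)}
=\E m(\zeta/s)\cdot\E\frac{\zeta}{m(\zeta/s)}
\ge\bigl(\E\sqrt\zeta\bigr)^2=\frac\pi4 .\qedhere
$$
\end{proof}

\section{An identity for the tail of the supremum and the lower limit}
\label{s.identity}

In this section and the next, (\ref{main}) is assumed, $Q$ denotes the
distribution of $M$, and $I=I_U$. The idea is to read Lindley's equation as a
renewal equation driven by $\xi^-$ alone. This is in the spirit of Goldie's
implicit renewal theory \cite{G}.

\begin{Lemma}\label{l.identity}
For every $x\ge0$,
\begin{equation}\label{identity}
\ov Q(x)=\int_{[0,x]}I(x-y)\,Q(dy)+\int_{(x,\infty)}K(y-x)\,Q(dy),
\end{equation}
where $K(z)=\E U([z,z+\xi^+))$. Moreover, $0\le K(z)\le I(0)$, and $K(z)\to0$
as $z\to\infty$.
\end{Lemma}

\begin{proof}
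Take $\xi$ independent of $M$. Then $(M+\xi)^+$ has the same distribution as
$M$. By considering the cases $\xi\le0$ and $\xi>0$, we see that $\{M+\xi>x\}$
is the disjoint union of $\{M-\xi^->x\}$ and $\{M\le x<M+\xi\}$. Hence, for
$x\ge0$,
$$
\ov Q(x)=\E\ov Q(x+\xi^-)+g(x),\qquad\mbox{where}\quad
g(x)=\int_{[0,x]}\ov F(x-y)\,Q(dy).
$$
Iterating this equation $n$ times, we get
$$
\ov Q(x)=\E\ov Q(x+T_n)+\sum_{k=0}^{n-1}\E g(x+T_k).
$$
The first term tends to $0$, because $T_n\to\infty$ a.s. By Fubini's theorem,
$$
\ov Q(x)=\int_{[0,\infty)}g(x+t)\,U(dt)
=\int_{[0,\infty)}Q(dy)\int_{t\ge(y-x)^+}\ov F(x+t-y)\,U(dt).
$$
The inner integral equals $I(x-y)$ if $y\le x$, and $K(y-x)$ if $y>x$. This
proves (\ref{identity}).

By (\ref{subadd.U}), $U([z,z+\xi^+))\le U(\xi^+)$, and
$\E U(\xi^+)=I(0)<\infty$. Since $\E\xi^-=\infty$, the renewal theorem gives
$U([z,z+v))\to0$ as $z\to\infty$ for each fixed $v$. This holds in both the
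arithmetic and the non-arithmetic case \cite[Chapter XI, Section 1]{F}. By
dominated convergence, $K(z)\to0$.
\end{proof}

As $I$ is non-increasing, (\ref{identity}) yields
\begin{equation}\label{lower}
\ov Q(x)\ge\int_{[0,x]}I(x-y)\,Q(dy)\ge(1-\ov Q(x))I(x)\ge pI(x).
\end{equation}

To find the lower limit, we integrate (\ref{identity}) against an exponential
weight. This adapts the approach to lower limits of convolution tails in
\cite{FK,DFK08}.

\begin{proof}[Proof of Theorem \ref{th.lower}]
The first assertion follows from (\ref{lower}), and it gives
$\liminf\ov Q/I\ge1$. Let $F$ be heavy-tailed, and suppose that
$\ov Q(x)\ge cI(x)$ for all $x\ge x_0$, where $c>0$. We must show that
$c\le1$.

Fix $\delta\in(0,1)$, and choose $A$ such that $K(z)\le\delta$ for $z>A$. Let
$\lambda>0$. Since $M\ge\xi_1$, we have $\E e^{\lambda M}=\infty$. Therefore
there is a finite $R=R(\lambda)$ with $\E e^{\lambda\min\{M,R\}}=1+\delta$.
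Equivalently,
$$
J\equiv\int_0^Re^{\lambda x}\ov Q(x)\,dx=\frac\delta\lambda .
$$
Multiply (\ref{identity}) by $e^{\lambda x}$ and integrate over $[0,R]$. The
first term on the right contributes
\begin{align*}
\E\Bigl\{e^{\lambda M}\int_0^{R-M}e^{\lambda z}I(z)\,dz;\ M\le R\Bigr\}
&\le(1+\delta)\int_0^Re^{\lambda z}I(z)\,dz\\
&\le(1+\delta)\bigl(J/c+x_0e^{\lambda x_0}I(0)\bigr).
\end{align*}
The second term contributes at most
$$
\delta J+I(0)\,\E\int_0^Re^{\lambda x}\,\mathbf I\{x<M\le x+A\}\,dx
\le\delta J+(1+\delta)AI(0).
$$
Thus
$$
(1-\delta)J\le(1+\delta)\bigl(J/c+(x_0e^{\lambda x_0}+A)I(0)\bigr).
$$
Divide by $J$ and let $\lambda\downarrow0$, so that $J\to\infty$. We obtain
$c\le(1+\delta)/(1-\delta)$, and $\delta$ is arbitrary.
\end{proof}

\section{The asymptotics for the tail of the supremum}\label{s.main}

\begin{proof}[Proof of Theorem \ref{th.main}]
The equivalence (i)$\Leftrightarrow$(ii) follows from Lemmas \ref{l.compare}
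and \ref{l.renewal}.

\smallskip
(ii)$\Rightarrow$(iii). Here we follow the ladder height argument of
\cite[Theorem 3]{DFK}. Lemmas \ref{l.compare} and \ref{l.renewal} show that
$G_{H_*}\in\sS$. The first strict ascending ladder height exists with
probability $1-p$. Conditionally on its existence, it has a distribution $B$
with tail $I_{H_*}(x)/(1-p)$, and
$$
Q=\sum_{n=0}^\infty p(1-p)^nB^{*n};
$$
see \cite[Chapter XII, Sections 2 and 3]{F}. Since $B\in\sS$, the theorem on
geometric sums of subexponential variables \cite{EGV} gives
$\ov Q(x)\sim\ov B(x)(1-p)/p$. Hence $Q\in\sS$.

\smallskip
(iii)$\Rightarrow$(iv). We use the equality
\begin{equation}\label{conv}
\ov{Q*Q}(x)=\ov Q(x)+\int_{[0,x]}\ov Q(x-y)\,Q(dy).
\end{equation}
Since $Q\in\sS$, the integral here is equivalent to $\ov Q(x)$. Fix $A>0$. The
part of the integral over $[0,A]$ is at least $Q([0,A])\ov Q(x)$. Together
with the bound $I\le\ov Q/p$ from (\ref{lower}), this gives
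$$
\int_{(A,x]}I(x-y)\,Q(dy)\le\frac1p\int_{(A,x]}\ov Q(x-y)\,Q(dy)
\le\Bigl(\frac{\ov Q(A)}p+o(1)\Bigr)\ov Q(x).
$$
Put $K_A=\sup_{z>A}K(z)$. Since $Q\in\sL$,
$$
\int_{(x,\infty)}K(y-x)\,Q(dy)\le I(0)Q((x,x+A])+K_A\ov Q(x)
=(K_A+o(1))\ov Q(x).
$$
The remaining part of (\ref{identity}), the integral over $[0,A]$, does not
exceed $I(x-A)$. Therefore
$$
I(x-A)\ge\bigl(1-\ov Q(A)/p-K_A+o(1)\bigr)\ov Q(x).
$$
Replace $x$ by $x+A$, use $\ov Q(x+A)\sim\ov Q(x)$, and then let $A\to\infty$.
As $K_A\to0$, we get $\liminf I/\ov Q\ge1$. The opposite bound is contained in
(\ref{lower}).

\smallskip
(iv)$\Rightarrow$(iii) and (ii). By (\ref{lower}), for $x>1$,
$$
\ov Q(x)\ge Q([0,1])I(x)+Q((1,x])I(x-1).
$$
Divide by $I(x)$ and let $x\to\infty$. Since $\ov Q(1)\ge\ov F(1)>0$, we obtain
$\limsup I(x-1)/I(x)\le1$. So $G_U\in\sL$, and then $Q\in\sL$ by (iv).

Given $\varepsilon>0$, choose $A$ such that $\ov Q(z)\le(1+\varepsilon)I(z)$
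for $z\ge A$. Using (\ref{lower}) again, we have
\begin{align*}
\int_{[0,x]}\ov Q(x-y)\,Q(dy)
&\le(1+\varepsilon)\int_{[0,x-A]}I(x-y)\,Q(dy)+Q((x-A,x])\\
&\le(1+\varepsilon+o(1))\ov Q(x).
\end{align*}
The left side is also at least $Q([0,x])\ov Q(x)$. By (\ref{conv}), $Q\in\sS$.
The tail of $G_U$ is equivalent to that of $Q$, so $G_U\in\sS$ too.

\smallskip
(iv)$\Leftrightarrow$(v). If $\E e^{\lambda\xi}<\infty$ for some $\lambda>0$,
then $I(x)\le e^{-\lambda x}\widehat U(\lambda)\E e^{\lambda\xi}$. This is
impossible under (iv), because $G_U$ is then long-tailed. So (iv) implies (v).
The converse follows from Theorem \ref{th.lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.old}]
The bounds (\ref{old.bounds}) follow from (\ref{asy}) and $V_1\le U\le2V_1$.
If $m$ is regularly varying with index $1-\alpha$, then (\ref{duality}) and
Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} give the known relation
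\begin{equation}\label{U.regular}
U(t)\sim\frac{V_1(t)}{\Gamma(1+\alpha)\Gamma(2-\alpha)} ;
\end{equation}
see also \cite[Theorem 5]{E70}. For $\alpha>0$, Karamata's theorem on
integrals of regularly varying functions gives $V_2(t)\sim V_1(t)/\alpha$. It
remains to apply Lemma \ref{l.compare}(b) and Theorem \ref{th.main}.
\end{proof}

\section{Explicit asymptotics for regular right tails}\label{s.explicit}

We first remove the assumption $F\in\sL$ from a sufficient condition given in
\cite[Lemma 8]{DFK}.

\begin{Lemma}\label{l.D}
If (\ref{main}) holds and $F\in\sD$, then $G_U\in\sS$.
\end{Lemma}

\begin{proof}
Let $c>0$ be such that $\ov F(2x)\ge c\ov F(x)$ for $x\ge0$. Then
$\ov F(2x+t)\ge c\ov F(x+t)$ for $t\ge0$, so $I_U(2x)\ge cI_U(x)$ and
$G_U\in\sD$. Further,
$$
U(x)\ov F(2x)\le I_U(x)\le I_U(2x)/c .
$$
Hence $\ov F=o(I_U)$, and $G_U\in\sL$ by Lemma \ref{l.compare}(a).
\end{proof}

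For example, (\ref{asy}) applies under (\ref{main}) when the positive jumps
take the values $2^n$ with probabilities proportional to $2^{-\beta n}$,
$\beta>0$. Such an $F$ is not long-tailed.

\begin{proof}[Proof of Theorem \ref{th.explicit}]
In both cases $\P\{M>x\}\sim I_U(x)$ by Theorem \ref{th.main}; in case (a) we
also use Lemma \ref{l.D}. Let $H$ be either $U$ or $V_1$.

(a) The variable $\zeta$ has all positive moments. By Breiman's lemma
\cite{Br}, that is, by Potter's bounds and dominated convergence,
$$
\E\{e^{-y/\xi};\,\xi>0\}=\E\ov F(y/\zeta)\sim\E\zeta^\beta\cdot\ov F(y)
=\Gamma(1+\beta)\ov F(y)
$$
as $y\to\infty$. With $y=x+t$, this equivalence is uniform in $t\ge0$ as
$x\to\infty$. Integrating with respect to $H(dt)$, we get
\begin{equation}\label{frechet}
I_H(x)\sim\frac1{\Gamma(1+\beta)}\,
\E\{e^{-x/\xi}\widehat H(1/\xi);\ \xi>0\}.
\end{equation}
Now take $H=U$ and use (\ref{duality}).

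(b) Write $a=a(x)$ and $f_x(t)=\ov F(x+ta)/\ov F(x)$. By (\ref{subadd.V}) and
(\ref{subadd.U}), $H([ka,(k+1)a))\le H(a)$ for all $k\ge0$. Hence
$$
\Bigl|\frac{I_H(x)}{\ov F(x)}-\widehat H(1/a)\Bigr|\le H(a)\Delta(x),
\qquad
\Delta(x)=\sum_{k=0}^\infty\ \sup_{k\le t<k+1}|f_x(t)-e^{-t}| .
$$
The functions $f_x$ are monotone, so they converge to $e^{-t}$ uniformly on
compact sets. By the definition of $a(x)$, $\int_0^\infty f_x(t)\,dt=1$.
Therefore, for each fixed $N$,
$$
\sum_{k>N}f_x(k)\le\int_N^\infty f_x(t)\,dt\to e^{-N}.
$$
It follows that $\Delta(x)\to0$. Since $\widehat H(1/a)\ge H(a)/e$, we conclude
that
\begin{equation}\label{gumbel}
I_H(x)\sim\ov F(x)\widehat H(1/a(x)).
\end{equation}
Again take $H=U$ and use (\ref{duality}).

(c) Compare the cases $H=U$ and $H=V_1$ of (\ref{frechet}) and (\ref{gumbel})
by means of Lemma \ref{l.laplace}.
\end{proof}

\section{Examples and the necessity of regular variation}\label{s.examples}

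In this section the distribution of $\xi^-$ is fixed, with $\E\xi^-=\infty$ and
$\P\{\xi^-=0\}>0$. Then $m$, $U$, $V_1$ and $V_2$ are fixed too. The next
construction gives a right tail that picks out any prescribed limit point of
$H/U$.

\begin{Lemma}\label{l.test}
Let $H\in\sH$, and let $\lambda\in[0,\infty]$ be a limit point of $H(t)/U(t)$
as $t\to\infty$. Then there is an admissible $F$ such that
$I_H(x)/I_U(x)\to\lambda$ as $x\to\infty$.
\end{Lemma}

\begin{proof}
Let $W$ stand for either $H$ or $U$. There is a constant $L$ such that
$|W(t+s)-W(t)|\le L(|s|+1)$ for all real $t$ and $s$. Put $t_0=0$ and choose
$t_1,t_2,\ldots$ so that $H(t_k)/U(t_k)\to\lambda$ and
\begin{equation}\label{sparse}
t_k\ge2t_{k-1}+k^2,\qquad \min\{H(t_k),U(t_k)\}\ge k(t_{k-1}+k).
\end{equation}
Let $r_k=\kappa/(k^2U(t_k))$, where $\kappa>0$ is determined by
$\sum_{k\ge1}r_k=\P\{\xi^-=0\}$. Define the right tail by
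$$
\ov F(x)=\sum_{k=1}^\infty r_k\P\{t_k+k\zeta>x\},\qquad x\ge0 .
$$
For fixed $N$, the terms with $k<N$ are $o(\ov F(x))$, because
$\ov F(x)\ge r_Ne^{-x/N}$. When $x$ is increased by $1$, each of the other
terms is multiplied by a factor of at least $e^{-1/N}$. As $N$ is arbitrary,
$F\in\sL$.

Let $t_{n-1}\le x<t_n$. We estimate the terms of the series
$$
I_W(x)=\sum_{k=1}^\infty r_k\,\E W(t_k+k\zeta-x).
$$
If $k>n$, then $x<t_{k-1}$, and (\ref{sparse}) gives
$$
|\E W(t_k+k\zeta-x)-W(t_k)|\le L(k+t_{k-1}+1)\le2LW(t_k)/k .
$$
If $k=n-1$ or $k=n$, then
$$
\E W(t_k+k\zeta-x)\le W(t_k)+L(k+1)\le(1+2L)W(t_k).
$$
If $k\le n-2$, then $x-t_k\ge(n-1)^2$, and the lack of memory of $\zeta$ gives
$$
\E W(t_k+k\zeta-x)=e^{-(x-t_k)/k}\,\E W(k\zeta)\le Lne^{1-n}.
$$
Altogether,
$$
I_W(x)=\kappa\sum_{k>n}\frac{1+O(1/k)}{k^2}\cdot\frac{W(t_k)}{U(t_k)}+\rho(x).
$$
Here $\rho(x)\ge0$, and $\rho(x)=O(n^{-2})$ whenever the sequence
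$W(t_k)/U(t_k)$ is bounded. Consequently $I_U(0)<\infty$, so (\ref{main})
holds, and
$$
nI_U(x)\to\kappa,\qquad nI_H(x)\to\kappa\lambda\qquad\mbox{as }x\to\infty .
$$
Finally, $2x<t_{n+1}$ by (\ref{sparse}), so $I_U(2x)\sim I_U(x)$. Hence
$G_U\in\sL\cap\sD\subset\sS$, and $G_1\in\sS$ by Theorem \ref{th.main}. Thus
$F$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.necessity}(a)]
Every admissible $F$ satisfies (\ref{asy}). If $U\sim cH$, then
$I_U\sim cI_H$ by Lemma \ref{l.compare}(b). Conversely, if $I_U\sim cI_H$ for
all admissible $F$, then by Lemma \ref{l.test} the only limit point of $H/U$ is
$1/c$.
\end{proof}

For part (b) we need the following result.

\begin{Proposition}[Kevei \cite{Kev}]\label{p.kevei}
Let $X$ be a non-negative random variable with renewal measure $U_X$. If
$\P\{X>t\}\,U_X([0,t])\to c>0$ as $t\to\infty$, then $\P\{X>t\}$ is regularly
varying with index $-\gamma$ for some $\gamma\in[0,1)$, and
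$c=\sin(\pi\gamma)/(\pi\gamma)$, read as $1$ when $\gamma=0$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{th.necessity}(b)]
By part (a), the relation in question is equivalent to $U(t)\sim cV_2(t)$. If
$m$ and $c$ are as stated, this follows from (\ref{U.regular}) and
$V_2\sim V_1/\alpha$.

Conversely, let $U\sim cV_2$. We apply Proposition \ref{p.kevei} to an
auxiliary variable $X$ with tail $\P\{X>t\}=\min\{1,1/m(t)\}$. This is a proper
tail, because $m(t)\to\infty$. The truncated mean $m_X(t)=\E\min\{X,t\}$
differs from $V_2(t)$ by a bounded function. So $U\sim cm_X$, and both
functions tend to infinity. Hence $\widehat U(s)\sim c\,\widehat m_X(s)$ as
$s\downarrow0$. Using (\ref{duality}) for $X$ and then for $\xi^-$, we obtain
\begin{equation}\label{dual.X}
\widehat U_X(s)=\frac1{s\widehat m_X(s)}\sim\frac c{s\widehat U(s)}
=c\,\widehat m(s)\qquad\mbox{as }s\downarrow0 .
\end{equation}

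We claim that $U_X([0,t])\sim cm(t)$. Take any sequence $x_n\to\infty$. The
functions $\mu_n(t)=m(x_nt)/m(x_n)$ are concave and non-decreasing, with
$\mu_n(1)=1$ and $\mu_n(t)\le\max\{1,t\}$. Along a subsequence they converge on
$(0,\infty)$ to a concave, hence continuous, function $\mu$ with $\mu(1)=1$.
Along this subsequence, by (\ref{dual.X}) and dominated convergence,
$$
\frac{\widehat U_X(s/x_n)}{m(x_n)}\sim c\,\E\mu_n(\zeta/s)
\to c\,\E\mu(\zeta/s)=c\,\widehat\mu(s)\qquad\mbox{for every }s>0 .
$$
The extended continuity theorem for Laplace transforms
\cite[Chapter XIII, Section 1]{F} now gives $U_X([0,x_n])/m(x_n)\to c$. The
original sequence was arbitrary, so the claim follows.

Thus $\P\{X>t\}\,U_X([0,t])\to c$. By Proposition \ref{p.kevei}, $m$ is
regularly varying with index $\gamma\in[0,1)$. With $\alpha=1-\gamma$, we have
$$
c=\frac{\sin\pi\gamma}{\pi\gamma}=\frac1{\Gamma(1-\gamma)\Gamma(1+\gamma)}
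=\frac1{\Gamma(\alpha)\Gamma(2-\alpha)} .\qedhere
$$
\end{proof}

By Lemma \ref{l.test} with $H=V_1$ and by Theorem \ref{th.main}, Theorem
\ref{th.sharp} reduces to finding a left tail for which every $c\in[1,2]$ is a
limit point of $U/V_1$.

\begin{Example}
Let $\xi^-$ take the value $a_n=4^{n^2}$ with probability $q_n=2^{-n^2}$ for
$n\ge1$, and the value $0$ with the remaining positive probability. Then
$\E\xi^-=\infty$, and
\begin{equation}\label{lacunary}
\sum_{j<n}q_ja_j=o(q_na_n),\qquad \sum_{j>n}q_j=o(q_n).
\end{equation}
Fix $s\in(1,2)$. By (\ref{lacunary}), $m(sa_n)\sim q_na_n$, and so
$V_1(sa_n)\sim s/q_n$.

If $T_k<sa_n$, then at most one of $\xi_1^-,\ldots,\xi_k^-$ equals $a_n$. The
mean waiting time for the second such value is $2/q_n$. Hence
$U(sa_n)\le2/q_n$.

For the opposite bound, fix $y>0$ and let $k=\lfloor y/q_n\rfloor$. The number
of summands of $T_k$ equal to $a_n$ converges in distribution to a Poisson
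variable with mean $y$. By (\ref{lacunary}), the sum of the smaller summands
has mean $o(a_n)$, and the probability that a larger summand occurs tends to
$0$. Therefore $\P\{T_k<sa_n\}\to(1+y)e^{-y}$. By Fatou's lemma,
$$
\liminf_{n\to\infty}q_nU(sa_n)
=\liminf_{n\to\infty}\int_0^\infty\P\{T_{\lfloor y/q_n\rfloor}<sa_n\}\,dy
\ge\int_0^\infty(1+y)e^{-y}\,dy=2 .
$$
Thus $U(sa_n)/V_1(sa_n)\to2/s$. The set of limit points of $U/V_1$ is closed,
so it contains the whole interval $[1,2]$. This proves Theorem \ref{th.sharp}.
\end{Example}

\end{document}
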